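# A distribution-free connectivity law for random geometric graphs with location-dependent radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join each point of a random sample in $\mathbb R^d$, $d\ge2$, to all sample points in the ball of probability $p$ centred at it. We prove that this graph obeys the Erdős–Rényi law for $k$-connectivity, with the same hitting time, centring and Gumbel limit. The result holds in every norm. It covers all log-concave densities, finite mixtures with connected positivity region, heavy-tailed elliptical densities, and Hölder densities on $C^1$ or polyhedral domains. Boundaries, corners and tails have no effect on the limit. We also prove the Poisson limit for vertices of small out-degree for every density, answering a question of Györfi, Henze and Walk.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R^d$ with density $f$. Fix any norm $\|\cdot\|$, with closed balls $B(x,t)$. The *sample* is either $n$ independent points with law $\mu$, or a Poisson process $\mathcal P$ of intensity $n\mu$. For $0<p<1$, draw an arc between distinct sample points by the rule
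$$x\to y\iff \mu\big(B(x,\|x-y\|)\big)\le p .$$
Let $G_p$ be the underlying undirected graph. Put
$$r(x)=\min\{t:\mu(B(x,t))=p\},\qquad B_x=B(x,r(x)).$$
Almost surely, the out-neighbours of $x$ are the other sample points in $B_x$. Thus $G_p$ is the "enhanced graph" of Iyer and Thacker [8], who proposed it as a distribution-free version of the random geometric graph.

### Previous results

Iyer and Thacker showed that isolated vertices disappear at $np\sim\log n$ when $f$ is continuous. They did not find the connectivity threshold of $G_p$. Their sufficient condition for connectivity uses different radii, defined through a map of $\mu$ to the uniform law on a cube.

For graphs with one common radius, sharp connectivity laws are known in the following cases:

- the uniform torus and cube (Penrose [11]) and the sphere (Hu [7]);
- the normal law [10] and some other unbounded planar laws [6];
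- continuous densities bounded away from zero on a $C^2$ domain or convex polygon (Penrose and Yang [12]).

First-order asymptotics are known for convex polytopes [13]. Except on homogeneous spaces, these answers depend on the density and the boundary, and they do not apply to $G_p$.

Poisson limits for the number of vertices of small out-degree were proved in [8, 5, 2], under conditions on $f$. Györfi, Henze and Walk [5, Remark 1] asked whether the limit holds for every density.

### New results

A function is *quasi-concave* if its superlevel sets are convex. A *block* is a function $w\cdot(g\circ\varphi)$, where:

- $g\ge0$ is bounded and quasi-concave, with $0<\int g<\infty$;
- $\varphi$ is a $C^1$ diffeomorphism of $\mathbb R^d$ and $w>0$ is Hölder continuous, with $\varphi=\mathrm{id}$ and $w=1$ outside a compact set;
- either **(a)** all moments of $g$ are finite, or **(b)** $g$ is a nonincreasing function of the distance to a point in some norm, and has a finite moment of some positive order.

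A density $f$ is *admissible* if it is a finite sum of blocks and the open set
$$\Omega=\{x:\ \operatorname{ess\,inf} f>0\text{ on some neighbourhood of }x\}$$
is connected.

Every log-concave density is admissible, including the uniform density on any convex body. So are the Student and Cauchy densities, and all finite mixtures of these examples with $\Omega$ connected, such as Gaussian mixtures and histograms. So is every positive Hölder density on a compact polyhedron or $C^1$ domain with connected interior. To see this, use a sufficiently fine $C^1$ triangulation [9]: each chart is then nearly affine and extends by a cut-off.

Fix $k\ge1$. Let $M_k$ be the least $p$ for which $G_p$ is $k$-connected, and $L_k$ the least $p$ for which it has minimum degree at least $k$. Put $\kappa_\beta=e^{-\beta}/(k-1)!$. We write "whp" for "with probability tending to 1".

**Theorem 1.** *Let $d\ge2$ and let $f$ be admissible. Then $M_k=L_k$ whp, and for every $\beta\in\mathbb R$,*
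$$\mathbb P\big(nM_k-\log n-(k-1)\log\log n\le\beta\big)\to e^{-\kappa_\beta}.$$

Let $W$ be the set of vertices of out-degree less than $k$ when
$$np=\log n+(k-1)\log\log n+\beta+o(1).\tag{1}$$

**Theorem 2.** *Let $d\ge1$ and let $f$ be any density. If $E_n$ are Borel sets with $\mu(E_n)\to\theta$, then $\#(W\cap E_n)$ converges in law to $\mathrm{Poisson}(\theta\kappa_\beta)$.*

The case $k=1$, $E_n=\mathbb R^d$ answers the question in [5].

**Corollary 3.** *Let $d\ge2$, let $f$ be admissible, and fix $\varepsilon\in(0,1)$.*

1. *If $np-\log n\to\infty$, then whp some vertex can be reached from every other by a directed path. No deterministic choice of location-dependent radii with mean out-degree at most $(1-\varepsilon)\log n$ achieves this.*
2. *The undirected $\lceil(e+\varepsilon)\log n\rceil$-nearest-neighbour graph is connected whp.*

The constant in part 2 is independent of density, dimension and norm. A smaller one is known for the uniform square [1].

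The smoothness and tail hypotheses cannot simply be dropped.

**Proposition 4.** *Take the maximum norm, Poisson input and $np=c\log n$. Then $G_p$ is whp disconnected:*

1. *for each $c<2$ and $d\ge2$, for some bounded quasi-concave density with a finite moment of positive order;*
2. *for each $c<2-2/d$ and $d\ge3$, for the uniform density on some bi-Lipschitz image of the cube.*

### Method

Where $f$ is nearly constant, small components are excluded as in Penrose [11]. The remaining region contains polynomially many vertices, and there $\mu$ need not satisfy a doubling condition.

We show that, outside a set of expected population $n^{o(1)}$, the measure is locally almost invariant in some direction. Trapping a vertex at such a location requires a nearly empty region of mass almost $p$, which is too unlikely. An untrapped vertex reaches most of a two-dimensional array of cells, which we call a raft. Convexity lets us move the raft to a fixed central position without losing mass.

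## 2. Proof of Theorem 2

We use the Mecke formula throughout. Call a set *sparse* if it contains fewer than $k$ points of $\mathcal P$. Under (1),
$$\pi_n:=\mathbb P(B_x\text{ is sparse})\sim\kappa_\beta/n,$$
independently of $x$. A set of mass at least $ap$, with $a>0$ fixed, is sparse with probability at most $n^{-a+o(1)}$. By considering chords parallel to $y-x$, we also have
$$\operatorname{vol}\big(B(y,s)\setminus B(x,s)\big)\ge c\,s^{d-1}\min(\|x-y\|,s).\tag{2}$$

Fix $\varepsilon>0$. By the theorems of Lebesgue and Egorov there is a bounded Borel set $F$, with $\mu(F)>1-\varepsilon$, on which $f$ is bounded away from $0$ and $\infty$ and
$$t^{-d}\int_{B(x,t)}|f-f(x)|\to0\quad\text{uniformly as }t\to0 .$$
Uniformly for $x\in F$, we then have $r(x)\asymp p^{1/d}$. For each fixed $T$, we also have $\mu(E)=f(x)\operatorname{vol}(E)+o(p)$ for $E\subset B(x,Tp^{1/d})$.

*Claim: for fixed $T$, the expected number of pairs $x\ne y$ in $W\cap F$ with $\|x-y\|\le Tp^{1/d}$ tends to zero.*

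Order each pair so that $r(x)\le r(y)$, and fix $t\in(0,1)$. Given that $B_x$ is sparse and given its number of points, those points are independent with law $\mu|_{B_x}/p$. So pairs with $\|x-y\|\le t\,r(x)$ contribute at most $n\pi_n(k-1)(t^d+o(1))$.

For the other pairs, (2) gives $\mu(B_x\cup B_y)\ge(1+ct)p$, and this union contains at most $2k-2$ further points. They contribute at most $O(n^2p)\,n^{-1-ct+o(1)}=o(1)$. Letting $t\to0$ proves the claim.

Choose $T$ with $r\le Tp^{1/d}$ on $F$. Tile space by cubes of side $p^{1/(2d)}$. By averaging over translations, we can arrange that the points within $Tp^{1/d}$ of the walls have total mass $o(1)$. Discard these points, and let $Y_Q$ count the remaining points of $W\cap E_n\cap F$ in the cube $Q$.

The $Y_Q$ are independent and $\max_Q\mathbb EY_Q\to0$. Distant points have disjoint balls, so the claim gives
$$\sum_Q\mathbb E\,Y_Q(Y_Q-1)\le o(1)+(n\pi_n)^2\sum_Q\mu(Q)^2\to0 .$$
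Hence $\sum Y_Q$ is within $o(1)$ in total variation of a Poisson variable with the same mean. The expected number of uncounted points of $W\cap E_n$ is at most $\varepsilon\kappa_\beta+o(1)$. Letting $\varepsilon\to0$ proves the Poisson case. It also shows that
$$\text{whp no }x\in W\text{ has another point of }W\text{ in }B(x,2r(x)).\tag{3}$$

For $n$ independent points, couple the sample so that whp it lies between $\mathcal P$ and $\mathcal P\cup\mathcal P'$. Here $\mathcal P$ and $\mathcal P'$ are independent Poisson processes with intensities $(n-n^{3/4})\mu$ and $2n^{3/4}\mu$. Condition (1) is unaffected. By first moments, whp every point of $\mathcal P'$ has at least $k$ out-neighbours in $\mathcal P$, and none lies in a ball $B_x$ with $x\in W(\mathcal P)$. So $W$ is unchanged. ∎

## 3. Geometry of admissible densities

In Sections 3–6 we assume (1), $d\geq2$, and that $f=\sum_if_i$ is admissible, with $f_i=w_i\cdot(g_i\circ\varphi_i)$. Let $\mu_i$ have density $f_i$. We write $|\cdot|$ and $D(x,t)$ for the Euclidean norm and balls.

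Constants $c,C>0$ depend only on these data, the norm, $k$ and $\beta$. Further constants will be chosen in the order
$$\eta,\ \delta,\ N,\ J,\ K,\ s_0 .$$
The symbols $O(\cdot)$ and $o(\cdot)$ may depend on them, but are uniform in $x$. Throughout, $n$ is large.

Choose $c_0,\rho_0>0$ and points $o_i$ with $g_i\ge c_0$ on $D(o_i,\rho_0)$. In case (b), take $o_i$ to be the centre. Put $q_i=\varphi_i^{-1}(o_i)$. The function $r$ is 1-Lipschitz, and
$$r\ge cp^{1/d}\text{ everywhere},\qquad r\le Cp^{1/d}\text{ on }\varphi_i^{-1}D(o_i,\rho_0/2).\tag{4}$$

Let $R\ge n$ be a fixed power of $n$ such that whp $\mathcal P\subset B(0,R)$. Put
$$\tau=n^{-2}R^{-d},\qquad \hat g_i=\min(g_i,c_0)\mathbf 1\{g_i\ge\tau\}.$$
Each $\hat g_i$ is quasi-concave. For a suitable $c$, the measures $\nu_i=c\,\hat g_i\,dy$ satisfy
$$\nu_i(Z)\le\mu(\varphi_i^{-1}Z),\qquad \mu_i(E)\le C\nu_i(\varphi_iE)+o(p)\quad(E\subset B(0,3R)).\tag{5}$$

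There is $H=n^{o(1)}$, with $H\ge\log n$, such that for all $i$ and $y$,
$$\hat g_i\ge\hat g_i(y)\quad\text{on }D\big(o_i,\max(\rho_0,|y|/H)\big).\tag{6}$$
Indeed, $\hat g_i$ is maximal on $D(o_i,\rho_0)$. In case (b), (6) follows from equivalence of norms. In case (a), $g_i(y)\ge\tau$ implies $g_i\ge\tau$ on $D((y+o_i)/2,\rho_0/2)$. Thus $\tau|y|^q=O(1)$ for every fixed $q$, and we can choose $H$ so that $|y|/H\le\rho_0$ for all such $y$.

Call $x\in B(0,R)$ *flat* if $r(x)\log n\le1$ and every $f_i$ oscillates by at most $f(x)/\log^2n$ on $B(x,r(x)\log n)$.

**Lemma 5.** *For some $\gamma>0$, the non-flat points have mass at most $n^{-\gamma}$.*

*Proof.* Put $R_1=n^{1/(4d^2)}$ and $h=n^{-1/(2d)}$. Discard the points with $\|x\|>R_1$ or $f(x)<R_1^{-d-1}$. Their mass is polynomially small.

For each $i$, take geometric levels of ratio $1+\log^{-3}n$, from $\sup g_i$ down to the first level below $1/n$. There are $O(\log^4n)$ levels $t$. Discard $x$ if $\varphi_i(B(x,h))$ meets the boundary of one of the convex sets $\{g_i>t\}$. Within $D(0,CR_1)$, the $Ch$-neighbourhood of the boundary of a convex set has volume $O(R_1^{d-1}h)$. Since $f$ is bounded, the discarded mass is again polynomially small.

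For any remaining $x$, we have $f(x)\ge n^{-1/4}$, and each $f_i$ oscillates on $B(x,h)$ by at most $Cf(x)\log^{-3}n+C/n$. Hence $r(x)\le C(pn^{1/4})^{1/d}\le h/\log n$, and $x$ is flat. ∎

The next lemma is the main geometric step. Its pigeonhole argument on directions goes back to work of Erdős and Szekeres [4] and Erdős and Füredi [3] on large angles in point sets.

**Lemma 6.** *Outside a set of mass $n^{-1+o(1)}$, every $x\in B(0,R)$ admits a Euclidean unit vector $u$ with the following properties. Put $s=r(x)$. For each fixed $T$ there is $\varepsilon_n\to0$, independent of $x$, such that:*

1. *The derivatives $\varphi_i'$ oscillate by $o(1)$ on $B(x,Ts)$.*
2. *For Borel $E\subset B_x$ and $|t|\le T$,*
$$\mu\big(E+tsu+D(0,\varepsilon_ns)\big)\ge\mu(E)-o(p).$$
3. *Let $u_i$ be the unit vector along $\varphi_i'(x)u$. There is a unit vector $v_i\perp u_i$ such that, for Borel $Z\subset\varphi_i(B_x)$, $|t|\le T$ and $0\le t'\le T$,*
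$$\nu_i\big(Z+tsu_i+t'sv_i+D(0,\varepsilon_ns)\big)\ge\nu_i(Z)-o(p).$$

*Proof.* Partition $B(0,R)$ into $O(H^d\log n)$ regions such that $\|x-y\|\le(1+\|x\|)/H$ whenever $x,y$ lie in the same region. Put $t_i(x)=\sup_{B_x}g_i\circ\varphi_i$. Call $i$ *active* at $x$ if $t_i(x)\ge2\tau$.

The *type* of $x$ records its region, the integer $j=\lceil\log_2r(x)\rceil$, the active indices, and $\lfloor H\log t_i(x)\rfloor$ for each active $i$. There are $n^{o(1)}$ types. Two points of the same type are *far apart* if their distance is at least $H^22^j$.

Cover the unit sphere by at most $\sqrt{\log n}$ patches of diameter $o(1)$, using a family closed under negation. The *signature* of $x$ is the set of patches that contain the direction from $x$ to some far point of the same type. Call $x$ *straight* if its signature contains a patch and its negative.

If two points with the same type and signature are far apart, both are straight. So the non-straight points with a given type and signature form a set of diameter at most $H^22^j$. A maximal $2^{j-1}$-separated subset shows that $O(H^{2d})$ balls $B_y$ cover this set. Each ball has mass $p$, and there are $n^{o(1)}$ signatures. Thus the non-straight points are covered by a set of mass $n^{-1+o(1)}$.

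Now let $x$ be straight. There are points $a,b$ of its type, in directions $u$ and $-u+o(1)$ from $x$, at distances between $H^2s$ and $(1+\|x\|)/H$. On $B(x,2(1+\|x\|)/H)$, both $\varphi_i'$ and $w_i$ oscillate by $o(1)$, because they are continuous and constant outside a compact set. This proves part 1.

Inactive blocks give mass $o(p)$ to $B_x$, so they can be ignored. Fix an active $i$ and drop its index from $g,\varphi,o$. Put $x'=\varphi(x)$. Choose $a'\in\varphi(B_a)$ and $b'\in\varphi(B_b)$ with
$$g(a'),\ g(b')\ge(1-o(1))\,t_i(x).$$
Seen from $x'$, they lie in directions $u_i+o(1)$ and $-u_i+o(1)$, at distance at least $cH^2s$.

On $\varphi(B_x)$, consider the contraction $y\mapsto y+\lambda(a'-y)$, or the corresponding one towards $b'$. With a suitable $\lambda=O(H^{-2})$, it agrees up to $o(s)$ with any prescribed translation of length $O(s)$ along $\pm u_i$. Its Jacobian is $1-o(1)$. By quasi-concavity, it decreases $g$ by at most a factor $1-o(1)$. Conjugating by $\varphi$ proves the inequality in part 2 for $\mu_i$. Summing over $i$ proves part 2.

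For part 3, use the convex set $\mathcal K=\{\hat g\ge\min(\hat g(a'),\hat g(b'))\}$. By (6) it contains $D(o,\varrho)$, where $\varrho=c(1+\|x\|)/H$. Let $\Pi$ be the hyperplane through $x'$ normal to $u_i$. One of $a',b'$, say $a'$, is weakly separated from $o$ by $\Pi$.

Take any unit vector $v\perp u_i$. The segments from $a'$ to $o\pm\varrho v$ meet $\Pi$ at two points whose distance is
$$2\varrho\,\frac{\operatorname{dist}(a',\Pi)}{\operatorname{dist}(a',\Pi)+\operatorname{dist}(o,\Pi)}\ge cHs .$$
So some $z\in\mathcal K\cap\Pi$ has $|z-x'|\ge cHs$. Let $v_i$ be the direction of $z-x'$.

The map $y\mapsto y+\lambda(a'-y)+\lambda'(z-y)$, or its analogue with $b'$, gives the translation in part 3 up to $o(s)$, with $\lambda,\lambda'=o(1)$. Its Jacobian is $1-o(1)$, and it decreases $\hat g$ by at most a factor $1-o(1)$. This proves part 3. ∎

Choices depending on $x$ will be used only for pointwise probability bounds, so they need not be measurable in $x$.

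## 4. Closed sets, rafts and columns

We work with Poisson input. Let $S$ be a set of fewer than $k$ vertices. A nonempty vertex set $A$, disjoint from $S$, is *$S$-closed* if all its out-neighbours lie in $A\cup S$. In a minimal $S$-closed set, any vertex can be reached from any other by a directed path inside the set.

Let $A$ be $S$-closed and let $s\le\min_Ar$. We repeatedly use the following observation:

> If $y\in A$, then every non-sparse subset of $B(y,s)$ meets $A$.

### Rafts

A *raft* of scale $s$ is a $J\times J$ array of disjoint sets, called cells. Each cell has mass at least $\delta p$, and the union of any two adjacent cells has diameter at most $s$.

A *route* is a sequence of at most $nR$ rafts, such that the union of corresponding cells in consecutive rafts has diameter at most $s$. It is *safe* if each raft has at most $N$ sparse cells.

Given $\delta$, choose $N\geq1$ so that $N+1$ given disjoint sets of mass at least $\delta p$ are all sparse with probability $O(n^{-3}/R)$. Then every deterministic route is safe with probability $1-O(n^{-2})$. We require $J\ge3N$.

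**Lemma 7.** *If $A$ meets more than $N^2$ cells of the first raft of a safe route, then it meets all but at most $N^2$ cells of every raft of the route.*

*Proof.* Call a horizontal or vertical line of the array *clean* if it has no sparse cell. At most $N^2$ cells lie on no clean line. So $A$ meets a clean line. The union of the clean lines is connected, so $A$ meets every cell in that union. It therefore meets at least $J^2-N^2-N>N^2$ cells of the next raft. Induct. ∎

### Columns

Tile space by cubes of side $\eta s$ with one edge parallel to a Euclidean unit vector $u$. A *column* is a line of cubes in direction $u$. Put $\ell=1/(\eta\|u\|)$.

A ball of radius $s$ meets at most $2\ell+C$ cubes of a column. For $y$ in a column, the next $\ell-C$ cubes in either direction lie in $B(y,s)$.

Start from a point $y\in A$ and move along its column, from point to point of $A$, in each direction. One of the following must occur:

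- **Blocking.** Within distance $(K+3)s$ of $y$, the column has at least $2\ell-C$ cubes that contain no vertices outside $S$.
- **A run.** The column contains a sequence of points of $A$ that starts at $y$, advances in direction $u$ or $-u$ by steps of length at most $s$, and leaves $B(y,Ks)$.

### Moving a raft

Put $\sigma=c_1s$, where $c_1\le1$ is fixed so that for all $i$,
$$|\varphi_i(y)-\varphi_i(z)|\le10d\sigma\ \Longrightarrow\ \|y-z\|\le s/2 .$$
Call $Z$ *$i$-heavy* if $\nu_i(Z)\ge\delta p$. A *standard raft* has cells
$$\varphi_i^{-1}D\big(z+\sigma(jv+lv'),\sigma/3\big),\qquad0\le j,l<J,$$
where $v,v'$ are orthonormal and all these balls are $i$-heavy.

Let $x\in B(0,R)$ and $s=r(x)$. Split $B_x$ into at most $C$ small pieces and use (5). For $\delta$ small enough,
$$\text{some }\varphi_i(B_x)\text{ contains an $i$-heavy set $Z$ of Euclidean diameter at most }\sigma/10.\tag{7}$$

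Put $\rho(x)=\max(1,\|x\|/H)$. Suppose that $s\le s_0\rho(x)$, and write $x'=\varphi_i(x)$. If $s_0$ is small enough in terms of $K$, then
$$\hat g_i\big(y+\lambda(o_i-x')+\zeta\big)\ge\hat g_i(y)\tag{8}$$
whenever $y\in D(x',Ks)$, $0<\lambda\le1$ and $|\zeta|\le\lambda Ks_0\rho(x)$.

Indeed, the argument on the left is a convex combination of $y$ and $o_i+(y-x')+\zeta/\lambda$. The latter point is within $2Ks_0\rho(x)\le\max(\rho_0,|y|/H)$ of $o_i$, so (6) applies. We also require $4Ks_0\le\rho_0$.

Consider a standard raft whose balls lie in $D(x',Ks)$. Translate the balls by $\lambda(o_i-x')$, $0\le\lambda\le1$, in steps of length at most $\sigma$. By (8) they remain heavy. This gives a route ending in $\varphi_i^{-1}D(o_i,Ks)$, which we call the *homeward route* of the raft.

## 5. Closed sets reach the centre of a block

We first exclude very large radii.

**Lemma 8.** *There is a constant $\Lambda$ such that whp the following holds for all $S$. Every minimiser $x$ of*
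$$\Phi(x)=\|x\|+\Lambda r(x)$$
*over an $S$-closed set satisfies $r(x)\le s_0\rho(x)$.*

*Proof.* In the unit ball and in each dyadic shell, the points with $r(x)>s_0\rho(x)$ are covered by $O(H^d)$ balls $B_y$. So within $B(0,R)$ they have mass $n^{-1+o(1)}$. By the Mecke formula, it suffices to show that such a point $x$, when added to $\mathcal P$, is a minimiser with polynomially small probability.

Put $s=r(x)>s_0$ and take $i,Z$ from (7). Consider the sets
$$Z_\lambda=o_i+\lambda(Z-o_i),\qquad\lambda_1\le\lambda\le1,$$
where $\lambda_1>0$ is a constant chosen below. Quasi-concavity gives $\nu_i(Z_\lambda)\ge\lambda_1^d\delta p$.

We can pass from $Z_1$ to $Z_{\lambda_1}$ in $O(H)$ steps, each moving every point by at most $\sigma$. Except with polynomially small probability, none of the corresponding sets $\varphi_i^{-1}Z_\lambda$ is sparse. In that case any $S$-closed set containing $x$ contains a point $y$ of one of these sets, such that either $r(y)<s/2$ or $y$ lies in the last set.

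In the first case $\|y\|\le\|x\|+s+C$. So $\Phi(y)<\Phi(x)$ if $\Lambda$ is large in terms of $s_0$.

In the second case $\|y-q_i\|\le C\lambda_1(1+\|x\|)$. By (4),
$$\Phi(y)\le\|q_i\|+(1+\Lambda)C\lambda_1(1+\|x\|)+o(1).$$
Choose $\Lambda$ with $\Lambda s_0>\max_i\|q_i\|+2$, and then $\lambda_1$ with $(1+\Lambda)C\lambda_1\le1$. Again $\Phi(y)<\Phi(x)$. ∎

**Lemma 9.** *Whp the following holds for all $S$. Let $A$ be a minimal $S$-closed set with at least two points. Let $x$ minimise $r$ on $A$, and suppose that $s=r(x)\le s_0\rho(x)$. Then $A$ meets $\varphi_i^{-1}D(o_i,2Ks)$ for some $i$.*

*Proof.* Fix $x\in B(0,R)$ with $s=r(x)\le s_0\rho(x)$. Let $\psi(x)$ be the probability that $\mathcal P\cup\{x\}$ contains a counterexample with this minimiser. We show that
$$\psi(x)\le\begin{cases}o(1/n)&\text{if $x$ is flat},\\ n^{-1+\gamma/2}&\text{if $x$ is straight},\\ n^{-\delta/2}&\text{in all cases.}\end{cases}$$
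Lemmas 5 and 6 then give $n\int\psi\,d\mu\to0$, as required.

**Flat points.** Let $y$ be a point of $A$ farthest from $x$, and put $t=\|y-x\|/s$. Fix a small constant $t_0$.

*Case $t\le t_0$.* The set $(B(x,s)\cup B(y,s))\setminus B(x,ts)$ contains only vertices of $S$, so it is sparse. Its mass is at most $3p$. By (2), it is at least $(1+ct-Ct^d)p\ge(1+ct/2)p$. Applying the Mecke formula to $y$ bounds the probability of this case by
$$\frac{C\log n}{n}\int_0^{t_0}t^{d-1}e^{-ct\log n}\,dt=O\Big(\frac1{n\log^{d-1}n}\Big).$$

*Case $t_0<t\le K$.* Use columns of cubes of side $\eta's$, where $\eta'$ is small in terms of $t_0$. Choose $u\in\{e_1,e_2\}$ so that the component of $y-x$ orthogonal to $u$ has length at least $|y-x|/2$.

A column that meets $A$ has at least $2\ell-C$ cubes, just beyond its two extreme points of $A$, that contain only vertices of $S$. In any other column, all cubes inside $B(x,s)$ or $B(y,s)$ have this property. So there is a sparse union of cubes, within $(K+3)s$ of $x$, of volume at least
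$$\sum_{\text{columns }\Gamma}\max\big\{\operatorname{vol}(\Gamma\cap B(x,s)),\operatorname{vol}(\Gamma\cap B(y,s))\big\}-C\eta's^d .$$

A cap of $B(y,s)$ of volume at least $ct_0^ds^d$ lies in columns that miss $B(x,s)$. Hence the sparse union has mass at least $(1+c)p$. There are $O(1)$ possible unions, so this case has probability at most $n^{-1-c+o(1)}$.

*Case $t>K$.* Choose $i$ maximising $f_i(x)$, and put $x'=\varphi_i(x)$. For small $\delta$, all balls of radius $\sigma/3$ centred in $(x'+\sigma\mathbb Z^d)\cap D(x',Ks)$ are $i$-heavy. With probability $1-O(n^{-2})$, at most $N$ of their preimages are sparse, and all $O(1)$ axis-parallel standard rafts formed from these balls inside $D(x',Ks)$ have safe homeward routes.

A directed path in $A$ runs from $x$ out of $B(x,Ks)$. By flatness its steps, up to the exit, are at most $2s$. If $K$ is large in terms of $N$ and $J$, we can choose $N+1$ points on the path whose images lie in $D(x',Ks/2)$ and are more than $(4J+2d)\sigma$ apart.

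Base an axis-parallel raft at the lattice point nearest to each image. These rafts are disjoint, so one has no sparse cell. Then $A$ meets all its cells, and Lemma 7 gives the conclusion.

**Straight points.** Apply Lemma 6 with $T=CK$, and use columns in direction $u$ with cubes of side $\eta s$. For a cube $Q$, let $Q^\circ$ be the set of points of $Q\cap B_x$ at Euclidean distance more than $\varepsilon_ns$ from $\partial Q$. By averaging over translations of the grid, we can arrange that $\sum_Q\mu(Q^\circ)=p-o(p)$.

For a column $\Gamma$ meeting $B_x$, put $m_\Gamma=\max_{Q\subset\Gamma}\mu(Q^\circ)$. Then
$$\mu(\Gamma\cap B_x)\le(2\ell+C)m_\Gamma+o(p).\tag{9}$$
By Lemma 6(2), every cube of $\Gamma$ within $(K+4)s$ of $x$ has mass at least $m_\Gamma-o(p)$.

Call $\Gamma$ *substantial* if $m_\Gamma\ge\eta^{d+1}p$. At most $C\eta^{1-d}$ columns meet $B_x$. So by (9), the other columns carry at most $C\eta p$ of its mass.

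Suppose first that no substantial column contains a run starting in $B_x$. For each substantial $\Gamma$ there are two possibilities. If $\Gamma\cap B_x$ misses $A$, it contains only vertices of $S$. Otherwise blocking occurs, and the blocking cubes have mass at least
$$(2\ell-C)m_\Gamma-o(p)\ge(1-C\eta)\,\mu(\Gamma\cap B_x)-o(p).$$
Taking the union over substantial columns gives a sparse set of mass at least $(1-C\eta)p$. It belongs to a deterministic family of size $O(1)$. Fix $\eta$ so small that this event has probability at most $n^{-1+\gamma/3}$, and that each $\varphi_i(Q)$ has diameter at most $\sigma/10$.

Suppose instead that a substantial column contains a run starting in $B_x$, say in direction $u$. Take the cube $Q$ attaining $m_\Gamma$. By (5), for $\delta$ small in terms of $\eta$, some $i$ has $\nu_i(\varphi_iQ^\circ)\ge2\delta p$. Pick $z\in\varphi_iQ^\circ$. By Lemma 6(3), the centres
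$$z+\sigma(ju_i+lv_i),\qquad0\le j,l<J,$$
define a standard raft. For large $K$, its balls lie in $D(\varphi_i(x),Ks)$ and the run passes the whole of its first row.

By Lemma 6(1), the image of the run stays within $\sigma$ of the line $z+\mathbb Ru_i$, and its gaps are at most $C\sigma$. So at least $cJ-C$ cells of the first row each lie within distance $s$ of a point of $A$. Choose $J$ with $cJ-C>N^2+N$.

If the homeward route is safe, $A$ meets more than $N^2$ cells of the raft, and Lemma 7 gives the conclusion. There are $O(1)$ choices of column and direction, so all these routes are safe with probability $1-O(n^{-2})$.

**Arbitrary points.** Take $i,Z$ from (7). Put $x'=\varphi_i(x)$ and $\lambda_0=s/(s_0\rho(x))\le1$. By (8), the sets $Z+\lambda(o_i-x')$ are $i$-heavy. We can pass from $\lambda=0$ to $\lambda=\lambda_0$ in $O(H)$ steps of length at most $\sigma$.

For $\lambda\ge\lambda_0$, inequality (8) allows any further displacement of length at most $Ks$, and $Ks\ge2J\sigma$. So, for a fixed $z\in Z$, the centres
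$$z+\lambda(o_i-x')+\sigma(je_1+le_2),\qquad\lambda_0\le\lambda\le1,$$
define standard rafts. They give a route ending in $\varphi_i^{-1}D(o_i,2Ks)$.

Except with probability $n^{-\delta+o(1)}$, this route is safe, and none of the $O(H)$ initial preimages or the cells of the first raft is sparse. Then $A$ meets all these sets, and Lemma 7 applies. ∎

**Proposition 10.** *Whp, for every $S$, there is at most one minimal $S$-closed set with at least two points.*

*Proof.* Work on the events of Lemmas 8 and 9. Let $A$ be such a set. Let $x$ minimise $r$ on $A$, put $s=r(x)$, and let $x_*$ minimise $\Phi$ on $A$.

Since $\Phi(x_*)\le\Phi(x)$ and $r(x_*)\ge s$, we have $\|x_*\|\le\|x\|$. Therefore
$$s\le r(x_*)\le s_0\rho(x_*)\le s_0\rho(x).$$
Lemma 9 now gives $y\in A$ with $|\varphi_i(y)-o_i|\le2Ks$.

It follows that $\|x_*\|\le\Phi(y)=O(1+s)$, and so $s\le s_0\max\{1,O(1+s)/H\}$. As $H\to\infty$, this forces $s\le s_0$. Hence $|\varphi_i(y)-o_i|\le\rho_0/2$, and (4) gives $s\le r(y)\le Cp^{1/d}$. Thus $A$ has a point within $O(p^{1/d})$ of $q_i$.

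Now use the common scale $s_*=cp^{1/d}\le\inf r$, and let $\sigma_*$ be a sufficiently small fixed multiple of $s_*$. For each $i$, consider the balls $D(q_i+\sigma_*z,\sigma_*/3)$, with $z$ in a large fixed box of $\mathbb Z^d$. Whp none is sparse. So $A$ meets all of them for some $i$. In particular, it meets every cell of a fixed raft at $q_i$.

Fix a polygonal path in $\Omega$ from each $q_i$ to $q_1$. The density is essentially bounded below near these paths. So for $\delta$ small enough, translating the rafts along the paths gives routes ending at one common raft. Whp all these routes are safe.

By Lemma 7, any two sets $A,A'$ as in the statement meet a common cell of the final raft. That cell has diameter at most $s_*$, so $A\cap A'\ne\emptyset$. The intersection is $S$-closed, and minimality gives $A=A'$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Fix $\beta<\beta^+$, with corresponding values $p<p^+$ in (1). The objects $r$ and $W$ refer to $p$.

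By Lemma 5 and a first moment bound, whp every point of $W$ is flat. Let $x$ be flat. A ball containing $x$ contains a ball of each smaller radius that also contains $x$. Flatness therefore shows that:

- a ball containing $x$ of mass at most $p^+$ has radius less than $2r(x)$;
- a ball containing $x$ of mass at most $p$ has radius at most $(1+C\log^{-2}n)r(x)$.

By the second fact, the in-neighbours of $x$ outside $B_x$ lie in a shell with expected population $O(1/\log n)$. Its points are independent of those in $B_x$. Together with (3) and the first fact, this shows that whp:

**(A)** Every in-neighbour of a vertex of $W$ is also an out-neighbour of it, and no two vertices of $W$ are adjacent in $G_{p^+}$.

Let $\#S<k$ and $y\notin S\cup W$. The set of vertices reachable from $y$ while avoiding $S$ contains a minimal $S$-closed set. If that set were a singleton $\{x\}$, then $x\in W$, and by (A) all in-neighbours of $x$ would lie in $S$. This is impossible, since $x$ is reached from $y$. So Proposition 10 gives, whp:

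**(B)** For every $S$ with $\#S<k$, all vertices outside $S\cup W$ have directed paths, avoiding $S$, to a common vertex.

Both statements extend to $n$ independent points by the coupling in Section 2. Indeed, whp every added point has at least $k$ out-neighbours in $\mathcal P$ and lies outside $\bigcup_{x\in W}B(x,2r(x))$.

By (A), $G_p$ has minimum degree at least $k$ exactly when $W=\emptyset$. Theorem 2 then gives $\mathbb P(L_k\le p)\to e^{-\kappa_\beta}$.

Now suppose that $p'\in[p,p^+]$ and $G_{p'}$ has minimum degree at least $k$. Delete any set $S$ of fewer than $k$ vertices. By (B), the remaining vertices outside $W$ lie in one component. Each remaining vertex of $W$ has a neighbour outside $S$, and by (A) this neighbour is outside $W$. So $G_{p'}$ is $k$-connected.

Thus $M_k=L_k$ whenever (A) and (B) hold and $L_k\in(p,p^+]$. Let $\beta\to-\infty$ and $\beta^+\to\infty$. ∎

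**Proof of Corollary 3.** The first assertion of part 1 follows from (B) with $k=1$, Theorem 2, and monotonicity in $p$.

For the second assertion, let $E_n$ be the set of locations whose assigned ball has mass at most $(1-\varepsilon/2)\log n/n$. Markov's inequality gives $\mu(E_n)\ge\varepsilon/3$ for large $n$. Every vertex of $W\cap E_n$, with $k=1$, has no out-neighbour under the assigned radii. Apply Theorem 2 along subsequences and let $\beta\to-\infty$. The number of such vertices tends to infinity in probability.

For part 2, take $np=a\log n$, with $a>1$ sufficiently close to $1$, and put $b=e+\varepsilon$. Then $a-b+b\log(b/a)>1$. By the Chernoff bound, whp every out-degree is at most $b\log n$. The nearest-neighbour graph then contains $G_p$, which is whp connected. ∎

## 7. Proof of Proposition 4

In both examples we find many disjoint slabs of mass $(\frac12+\varepsilon)p$, each of which disconnects the graph if it is empty. The slabs are empty independently, each with probability $n^{-c(1/2+\varepsilon)}$.

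**1. A thin heavy tail.** Let $f(x)=ax_1^{-1-a}$ on $[1,\infty)\times[0,1]^{d-1}$, where $0<a<1$. Put $X=(2/p)^{1/(1+a)}$. The region $X\le x_1\le2X$ contains $n^{1/(1+a)+o(1)}$ disjoint transverse slabs of the stated mass. Their thicknesses are bounded and at least $1$.

Take two points on opposite sides of such a slab. The ball centred at either point and passing through the other contains the slab and an adjacent slab of equal thickness. Its mass is at least $(1+2\varepsilon-o(1))p>p$, so the points are not adjacent.

Whp there are vertices on both sides of the region. Given $c<2$, choose $a$ and $\varepsilon$ with $c(\frac12+\varepsilon)<1/(1+a)$. Then whp some slab is empty.

**2. A Lipschitz boundary.** Fix a large $T$. For every large $j$, attach to the top of the unit cube $\Theta(2^{j(d-1)}/j^2)$ right pyramids, with axis-parallel cubical base of side $2^{-j}$ and height $T2^{-j}$. By using strips of width proportional to $j^{-2}$, we can separate any two pyramids by at least twice the larger height. The resulting domain is the region under a Lipschitz graph, and hence a bi-Lipschitz image of the cube.

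For each large $n$, choose a generation whose pyramids have mass between $\sqrt T\,p$ and $2^d\sqrt T\,p$. It has $n^{1-1/d+o(1)}$ members. Let $w$ be their base side. In each one, take the horizontal slab of mass $(\frac12+\varepsilon)p$ just below half height. Its thickness is of order $\sqrt T\,w$. For large $T$ this exceeds $w$, and the adjacent slabs of equal thickness have the same mass up to a factor $1+O(T^{-1/2})$. As in part 1, no edge within the pyramid joins opposite sides of the slab.

Now take a point in the upper half and a point outside the pyramid. They are at distance at least $Tw/2$. The ball centred at the first and passing through the second contains the lower half of the pyramid. The ball centred at the second and passing through the first contains a part of the cube of volume at least $(Tw/4)^d$. For large $T$ both balls have mass greater than $p$, so these points are not adjacent either.

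An empty slab below an occupied upper half therefore disconnects the graph. If $c(\frac12+\varepsilon)<1-1/d$, this occurs whp in some pyramid. ∎
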